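\documentclass[oneside,abstracton]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\TVal}[2]{\operatorname{TVal}^{#1}(\R^{#2})}
\newcommand{\pol}{\circ\,{}^*}

\title{Centro-Affine Tensor Valuations\\ from a Single Component}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Haberl and Parapatits which classifies measurable
$\SL(n)$-covariant symmetric tensor valuations on polytopes with the origin as an interior point.
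The proof covers all ranks and all dimensions $n\ge2$ and assumes no earlier classification result.
It rests on the observation that such a valuation is determined by one of its components on double
pyramids over one hyperplane.
\end{abstract}

\section{Introduction}

Valuations are the finitely additive functionals of convex geometry. They are the maps $\mu$ on a
family of convex sets for which
\[
  \mu(P)+\mu(Q)=\mu(P\cup Q)+\mu(P\cap Q)
\]
as soon as all four sets belong to the family. Hadwiger \cite{Had} proved that the intrinsic volumes
span the continuous, rigid motion invariant, real valuations on convex bodies.

In centro-affine geometry the group is $\SL(n)$, and the basic domain is the space $\cP_o^n$ of convex
polytopes in $\R^n$ with the origin as an interior point, endowed with the Hausdorff metric.
Ludwig \cite{Lud02a,Lud02b,Lud03} classified scalar, vector and matrix valuations on $\cP_o^n$ under
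homogeneity assumptions. Haberl and Parapatits removed these assumptions, first for scalars and
vectors \cite{HP14,HP16}, and then treated symmetric tensors of every rank \cite{HP17}.
The purpose of this article is to give a simple proof of their classification.

We follow the notation of \cite{HP17}. Thus $\TVal pn$ is the space of Borel measurable valuations
$\mu\colon\cP_o^n\to\Sym^p(\R^n)$ which are $\SL(n)$-covariant, that is,
$\mu(\phi P)=\phi\cdot\mu(P)$ for $\phi\in\SL(n)$. We write $\chi=1$ for the Euler characteristic,
$V$ for volume and $P^*$ for the polar body. With $u_x$ the outer unit normal of $P$ at $x$ and $h_P$
the support function, set
\[
  M^{p,0}(P)=(n+p)\int_P x^{\odot p}\,dx,\qquad
  M^{0,p}(P)=\int_{\partial P}u_x^{\odot p}\,h_P(u_x)^{1-p}\,d\cH^{n-1}(x).
\]

\begin{theorem}[Haberl and Parapatits]\label{th:n}
Let $n\ge3$. The space $\TVal pn$ has the basis
\begin{itemize}
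\item $\chi$, $V$, $V\pol$ if $p=0$,
\item $M^{1,0}$ if $p=1$,
\item $M^{p,0}$, $M^{0,p}\pol$ if $p\ge2$.
\end{itemize}
\end{theorem}

The plane carries further examples. Let $\rho$ be the rotation with $\rho e_1=e_2$ and put
\[
  M_\rho^{i,j}(P)=\int_{\partial P}x^{\odot i}\odot(\rho u_x)^{\odot j}\,h_P(u_x)^{1-j}\,d\cH^1(x),
\]
so that $M_\rho^{p,0}=M^{p,0}$.

\begin{theorem}[Haberl and Parapatits]\label{th:2}
The space $\TVal p2$ has the basis
\begin{itemize}
\item $\chi$, $V$, $V\pol$ if $p=0$,
\item $\rho\cdot M^{p,0}\pol$ and $M_\rho^{i,p-i}$, where $0\le i\le p$ and $i\ne p-1$, if $p\ge1$.
\end{itemize}
\end{theorem}

These are Theorems 1.4 and 1.5 of \cite{HP17}; the cases $p\ge2$ are Theorems 1.2 and 1.3 there.
Later classifications of tensor valuations \cite{TLL,LM,ZC,ZY} need no measurability, but they concern
larger domains, which contain the simplices with a vertex at the origin. The valuations involving
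$P^*$ do not appear on those domains, and Zeng and Cheng \cite{ZC} point out that they know of no way
to recover the above theorems from such results. The proof in \cite{HP17} is the only previous one we
are aware of.

That proof determines all components of $\mu$ on double pyramids. It leads to an inhomogeneous system
of tensor functional equations in the plane, and to an auxiliary theory of non-symmetric tensor
valuations in higher dimensions. We need neither. Regard $\mu(P)$ as a homogeneous polynomial
$\mu(P,z)$. A single identity between four convex hulls shows that the \emph{number} $\mu(P,e_n)$, for
double pyramids $P$ over $e_n^\perp$, determines $\mu$ (Theorem \ref{th:reduction}). This remains true
for valuations whose values are arbitrary functions of $z$. So we match this number by an explicit
function valued valuation, and then ask when the latter has polynomial values. For $n\ge3$ there are
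only three candidates, and the induction uses only the ranks $0$ and $1$. For $n=2$ the candidates are
sums over edges. One scalar difference equation settles all odd ranks, and for even rank it leaves
three constants, which are examined at a vertex of a triangle.

Several ideas come from earlier work. Reduction to double pyramids is due to Ludwig \cite{Lud02a}.
Her theorem, as used in \cite{HP17}, involves all linear images of double pyramids; the point of
Theorem \ref{th:reduction} is that one hyperplane suffices. Function valued valuations, and their
reduction to one direction in the case of simplices, appear in the work of Li \cite{Li20,Li21}.
Tang, Li and Leng \cite{TLL} applied them to symmetric tensors, and our $W_\zeta$ is the polar version of
a valuation from \cite{Li20}. Lemmas \ref{le:one} and \ref{le:tilt} are scalar forms of arguments in
\cite{Lud02a,HP14,HP17}, and Lemma \ref{le:difference} is a variant of Fr\'echet's characterization of
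polynomials. Analyticity is also used in \cite{HP17} to exclude a logarithm. Everything we need
from these sources is proved below.

\section{Notation and preliminary results}

We take for granted basic facts on convex bodies, for which see \cite{Sch}, and the linearity of
measurable additive functions $\R^n\to\R$. Measurable always means Borel measurable. Square brackets
denote convex hulls. We identify $H=e_n^\perp$ with $\R^{n-1}$ and call $x_n=x\cdot e_n$ the height of
$x$. Throughout, $a,b,c,d>0$, $I=[-ae_1,be_1]$, $J=[-ce_n,de_n]$ and $B\in\cP_o^{n-1}$.
Homogeneity of a valuation refers to positive dilations.

Let $K$ and $L$ be polytopes with convex union, and write $K^u$ for the face of $K$ with outer normal
$u$. The segments from $K^u$ to $L^u$ lie in $K\cup L$. Hence the faces $(K\cup L)^u$ and $(K\cap L)^u$
are $L^u$ and $K^u$ if $h_K(u)<h_L(u)$, and they are $K^u\cup L^u$ and $K^u\cap L^u$ if $h_K(u)=h_L(u)$.
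This has three familiar consequences. First, $h_{K\cup L}=\max\{h_K,h_L\}$ and
$h_{K\cap L}=\min\{h_K,h_L\}$. Second, for every polytope $Q$,
\begin{equation}\label{eq:hull}
  [Q,K]\cup[Q,L]=[Q,K\cup L],\qquad [Q,K]\cap[Q,L]=[Q,K\cap L].
\end{equation}
Here the first identity is clear, and the second follows on comparing support functions. Third, suppose
that every hyperplane missing the origin carries a valuation which vanishes on polytopes of dimension
less than $n-1$. Then summation over the facets gives a valuation on $\cP_o^n$, which we call a
\emph{facet sum}.

Polarity is a homeomorphism of $\cP_o^n$ with $(\phi P)^*=\phi^{-t}P^*$, and if $\mu$ is a valuation,
then so is $\mu\pol$.

By a \emph{function valued valuation} we mean a map $Z\colon\cP_o^n\times\R^n\to\R$ which is a valuation
in its first argument and satisfies
\begin{equation}\label{eq:cov}
  Z(\phi P,z)=Z(P,\phi^tz),\qquad \phi\in\SL(n).
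\end{equation}
We identify $x_1\odot\dots\odot x_p$ with the polynomial $(x_1\cdot z)\cdots(x_p\cdot z)$. In this way
$\Sym^p(\R^n)$ becomes the space of homogeneous polynomials of degree $p$, and every $\mu\in\TVal pn$
becomes a function valued valuation. A statement about $(P,z)$ holds \emph{generically} if, for each
$P$, it holds for all $z$ outside finitely many linear hyperplanes.

A \emph{double pyramid} is a polytope $[B,u,v]$ such that $u_n<0<v_n$ and the segment $[u,v]$ meets $B$.
By \eqref{eq:hull} it equals $[B,u]\cup[B,v]$. We stress that the base $B$ always lies in the fixed
hyperplane $H$. The heights of the apexes $u$ and $v$ are denoted by $-c$ and $d$.

\begin{theorem}\label{th:reduction}
Let $n\ge2$ and let $Z$ be a function valued valuation. If $Z(P,e_n)=0$ for all double pyramids $P$,
then $Z=0$ generically.
\end{theorem}

\begin{proof}
Put $\nu=Z(\cdot,e_n)$. Let $X\subset\R^n\setminus H$ be a finite set of points with distinct heights
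which meets both sides of $H$. We show by induction on $|X|$ that $\nu[B,X]=0$ for all $B$.
If $X=\{u,v\}$, then $[B,X]$ is a double pyramid whose base is the convex hull of $B$ and $[u,v]\cap H$.
Otherwise $X$ contains points $v,w$ on the same side of $H$, say with $|w_n|<|v_n|$. The line through
them meets $H$ in a point $q$, and $w\in[v,q]$. Let $Q=[B,X\setminus\{v,w\}]$. By \eqref{eq:hull},
applied to the segments $[v,w]$ and $[w,q]$,
\[
  \nu[B,X]=\nu[Q,v,w]=\nu[Q,q,v]+\nu[Q,w]-\nu[Q,q,w].
\]
As $q$ can be absorbed into $B$, the three terms on the right vanish by induction.

Thus $\nu$ vanishes on every polytope in $\cP_o^n$ whose vertices have distinct heights. Now let
$P\in\cP_o^n$, and let $z$ be orthogonal to no difference of two vertices of $P$. Choose
$\phi\in\SL(n)$ with $\phi^te_n=z$. The vertices of $\phi P$ have distinct heights, so
$Z(P,z)=\nu(\phi P)=0$.
\end{proof}

We turn to the function valued valuations with which $\mu$ will be compared. For a vertex $v$ of $P$ let
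$F_v=\{\xi\in P^*:\xi\cdot v=1\}$ be the dual facet. Given $\zeta\colon\R\to\R$ with $\zeta(0)=0$, define
\[
  A(P,z)=h_P(z)^p+(-h_P(-z))^p,\qquad
  W_\zeta(P,z)=n\sum_{v}\zeta(v\cdot z)\,V[0,F_v],
\]
where $v$ runs through the vertices. Both maps satisfy \eqref{eq:cov}. The first is a valuation by the
formulas for $h_{K\cup L}$ and $h_{K\cap L}$, and the second is a facet sum evaluated at $P^*$.
Since $F_v$ has normal $v/|v|$ and its hyperplane has distance $1/|v|$ from the origin, we have
$W_\zeta=M^{0,p}\pol$ for $\zeta(t)=t^p$, $p\ge1$.

For a double pyramid $P=[B,-c(e_n+x),d(e_n+y)]$, where $x,y\in H$, the polar body is the truncated prism
\begin{equation}\label{eq:prism}
  P^*=\{\eta+te_n:\ \eta\in B^*,\ -1/c-x\cdot\eta\le t\le 1/d-y\cdot\eta\}.
\end{equation}
It projects onto all of $B^*$, because $P\cap H=B$. The facets dual to the apexes are therefore graphs
over $B^*$, and all other vertices of $P$ have height $0$. With a constant $\kappa=\kappa(n,p)>0$ we get
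\begin{equation}\label{eq:values}
\begin{aligned}
  A(P,e_n)&=d^p+(-1)^pc^p,\\
  M^{p,0}(P,e_n)&=\kappa\,V(B)\bigl(d^{p+1}+(-1)^pc^{p+1}\bigr),\\
  W_\zeta(P,e_n)&=V(B^*)\bigl(\zeta(d)/d+\zeta(-c)/c\bigr),
\end{aligned}
\end{equation}
where volume and polarity on the right are taken in $H$.

Now let $n=2$. For linearly independent $v,w$ put $\tau=\tau(v,w)=(w-v)/\det(v,w)$. The line through
$v$ and $w$ is $\{x:\det(x,\tau)=1\}$, so $\tau$ depends only on this line. For $f\colon\R^2\to\R$ define
\[
  E_f(v,w)(z)=f(w\cdot z,\tau\cdot z)-f(v\cdot z,\tau\cdot z),\qquad
  Z_f(P,z)=\sum_{[v,w]}E_f(v,w)(z),
\]
the sum being over the edges of $P$, oriented counter-clockwise. We have $E_f(w,v)=-E_f(v,w)$ and
$E_f(\phi v,\phi w)(z)=E_f(v,w)(\phi^tz)$ for $\phi\in\SL(2)$. Moreover, $E_f$ is additive along each
line. Hence $Z_f$ is a facet sum and a function valued valuation. It vanishes if $f(s,t)$ depends on $t$
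only, and also, by telescoping, if $f(s,t)$ depends on $s$ only. A line through $be_1$ has
$\tau\cdot e_2=1/b$, so for every double pyramid $P$ with base $I$,
\begin{equation}\label{eq:Zf}
  Z_f(P,e_2)=f(d,1/b)-f(-c,1/b)-f(d,-1/a)+f(-c,-1/a).
\end{equation}

Let $f_j(s,t)=s^jt^{p-j}$ for $st\ne0$, and $f_j=0$ on the axes. We abbreviate
\[
  R=\rho\cdot M^{p,0}\pol,\qquad L_0=0,\qquad L_j=jM_\rho^{j-1,p-j+1}\quad(1\le j\le p+1).
\]

\begin{lemma}\label{le:examples}
Let $P\in\cP_o^2$ and let $z$ be orthogonal to no edge of $P$. Then $Z_{f_j}(P,z)=L_j(P,z)$ for
$0\le j\le p+1$. If, in addition, $z$ is orthogonal to no vertex, then $Z_{f_{-1}}(P,z)=(p+1)R(P,z)$.
\end{lemma}

\begin{proof}
For $j=0$ we read $f_0$ as the polynomial $t^p$, here and below, and the claim is trivial.
An edge $[v,w]$ with outer normal $u$ has $\tau=\rho u/h_P(u)$. For $j\ge1$ its contribution to
$L_j(P,z)$ is thus
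\[
  j(\tau\cdot z)^{p-j+1}\int_0^{\det(v,w)}\bigl((v+r\tau)\cdot z\bigr)^{j-1}\,dr=E_{f_j}(v,w)(z).
\]
The vectors $\tau$ are the vertices of $\rho P^*$. If $\tau$ and $\tau'$ belong to the edges entering
and leaving a vertex $w$, then $\det(w,\tau)=\det(w,\tau')=1$ gives
\begin{equation}\label{eq:turn}
  \tau-\tau'=\theta w,\qquad \theta=\det(\tau,\tau')>0.
\end{equation}
Consequently,
\[
  (p+1)(p+2)\int_{[0,\tau,\tau']}(x\cdot z)^p\,dx
  =\theta\,\frac{(\tau\cdot z)^{p+1}-(\tau'\cdot z)^{p+1}}{\tau\cdot z-\tau'\cdot z}
  =f_{-1}(w\cdot z,\tau\cdot z)-f_{-1}(w\cdot z,\tau'\cdot z).
\]
Summing over $w$ proves the last claim.
\end{proof}

It follows that all maps in Theorems \ref{th:n} and \ref{th:2} are covariant valuations. They are
continuous by the weak continuity of support measures \cite[Section 4.2]{Sch}, which says in particular
that $\int_{\partial P}g(x,u_x)\,d\cH^{n-1}(x)$ is continuous on $\cP_o^n$ for continuous $g$; note that
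$h_P(u_x)=x\cdot u_x$ is locally bounded away from zero. Since $f_p=s^p$ off the axes, $L_p=0$.
By \eqref{eq:Zf}, $L_j\ne0$ for $j\ne0,p$, and by \eqref{eq:values}, $M^{p,0}\ne0$ for all $p$ and
$M^{0,p}\ne0$ for $p\ge2$. The maps $L_j$, $R$, $M^{p,0}$ and $M^{0,p}\pol$ are homogeneous of degrees
$2j-p$, $-p-2$, $p+n$ and $p-n$. So each of the proposed bases consists of non-zero maps of distinct
degrees and is linearly independent. It remains to show that they span.

\section{Proof of the Main Results}

\subsection{The $1$-dimensional case}

If $g$ is a valuation on $\cP_o^1$, then $g[-c,d]+g[-c',d']=g[-c,d']+g[-c',d]$ for $c\le c'$ and $d\le d'$,
and hence for all positive $c,c',d,d'$. In particular,
\begin{equation}\label{eq:split}
  g[-c,d]=g[-c,1]+g[-1,d]-g[-1,1].
\end{equation}

\begin{lemma}\label{le:one}
Let $g\colon\cP_o^1\to\R$ be a measurable valuation, homogeneous of degree $r$. Then $g[-c,d]$ is a linear
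combination of $c^r$ and $d^r$ if $r\ne0$, and of $1$ and $\ln(d/c)$ if $r=0$.

In particular, if $g(-J)=\varepsilon g(J)$ with a fixed sign $\varepsilon$, then $g[-c,d]$ is a multiple of
$d^r+\varepsilon c^r$, unless $r=0$ and $\varepsilon=-1$, in which case it is a multiple of $\ln(d/c)$.
\end{lemma}

\begin{proof}
By \eqref{eq:split} and homogeneity, $G(d)=g[-1,d]-g[-1,1]$ satisfies
$G(\lambda d)=G(\lambda)+\lambda^rG(d)$. If $r=0$, then $G$ is a multiple of $\ln$. If $r\ne0$, then
exchanging $\lambda$ and $d$ shows that $G(d)$ is a multiple of $d^r-1$. The same applies to the left
endpoint. So $g[-c,d]$ is a combination of $1,\ln c,\ln d$, or of $1,c^r,d^r$, and homogeneity leaves
only the stated combinations.
\end{proof}

\subsection{Tilting the apexes}

Let $n\ge2$ and $\mu\in\TVal pn$. By \eqref{eq:hull}, the real function
\[
  N(B,J)=\mu([B,J],e_n)
\]
is a measurable valuation in each argument. It gives $\mu(\cdot,e_n)$ on all double pyramids, up to a
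linear term.

\begin{lemma}\label{le:tilt}
There is a unique map $k=k_\mu\colon\cP_o^{n-1}\to\R^{n-1}$ such that
\begin{equation}\label{eq:tilt}
  \mu(P,e_n)=N(B,J)+k(B)\cdot(y-x)
\end{equation}
for all double pyramids $P=[B,-c(e_n+x),d(e_n+y)]$, $x,y\in H$. It is a measurable valuation. If
$\psi\in\GL(n-1)$ and $\lambda=1/\det\psi$, then
\begin{equation}\label{eq:scaling}
  N(\psi B,\lambda J)=\lambda^pN(B,J),\qquad k(\psi B)=\lambda^p|\lambda|\,\psi^{-t}k(B).
\end{equation}
\end{lemma}

\begin{proof}
Fix $B$ and write $g(u,v)=\mu([B,u,v],e_n)$. Let $[B,u,v]$ and $[B,u,v']$ be double pyramids. If $u_0$
below $H$ and $v_0$ above $H$ are close to the origin, then $u_0\in[B,u]$ and $v_0\in[B,v]$, and the
valuation property gives
\[
  g(u,v)+g(u_0,v_0)=g(u,v_0)+g(u_0,v).
\]
Subtract this from the same identity for $v'$. We see that $\delta(v,v')=g(u,v')-g(u,v)$ is the same for
all $u$ which form a double pyramid with both $v$ and $v'$. Every $u$ below $H$ and close enough to the
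origin does so. Thus $\delta$ is defined for all $v,v'$ above $H$, and
$\delta(v,v')+\delta(v',v'')=\delta(v,v'')$.

By \eqref{eq:cov}, $g$ and hence $\delta$ are invariant under the shears $\sigma_yv=v+v_ny$, $y\in H$. So
\[
  \delta(v',\sigma_yv')=\delta(v',v)+\delta(v,\sigma_yv)+\delta(\sigma_yv,\sigma_yv')=\delta(v,\sigma_yv).
\]
Being independent of $v$, the number $\delta(v,\sigma_yv)$ is additive in $y$. It equals
\[
  \lim_{j\to\infty}\bigl(g(-e_n/j,e_n+y)-g(-e_n/j,e_n)\bigr),
\]
where the sequence is eventually constant. Therefore it is measurable in $y$, so of the form
$k(B)\cdot y$, and by \eqref{eq:hull} it is a measurable valuation in $B$. Applying $\sigma_{-x}$ to $P$, we
find $\mu(P,e_n)=g(-ce_n,\sigma_{y-x}de_n)$, which is \eqref{eq:tilt}. All small $y-x$ occur, so $k$ is unique.

Finally, the map $\phi=\psi\oplus\lambda\in\SL(n)$ replaces $B$, $J$ and $y-x$ by $\psi B$, $\lambda J$ and
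$\psi(y-x)/|\lambda|$. Since $\mu(\phi P,e_n)=\lambda^p\mu(P,e_n)$, we obtain \eqref{eq:scaling}.
\end{proof}

The map $\mu\mapsto k_\mu$ is linear. We call $\mu$ \emph{tilt-free} if $k_\mu=0$, that is, if
$\mu(P,e_n)$ depends only on the base and the two heights of the double pyramid $P$. By \eqref{eq:Zf}
and Lemma \ref{le:examples}, the $L_j$ are tilt-free. On the other hand, integration over the prism
\eqref{eq:prism} gives
\begin{equation}\label{eq:k}
  k_{V\pol}(B)=-\int_{B^*}\eta\,d\eta
  \qquad\text{and, for $n=2$,}\qquad
  k_R(I)=-(p+2)\int_{I^*}\eta^{p+1}\,d\eta.
\end{equation}
In particular, $R$ is not tilt-free.

\subsection{The $2$-dimensional case}

\subsubsection{A difference equation}

For functions of $z=(s,t)\in\R^2$ we write $F\equiv G$ if $F-G$ agrees almost everywhere with an element
of $\Sym^p(\R^2)$. Invertible linear substitutions preserve this relation.

\begin{lemma}\label{le:difference}
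Let $F\colon\R^2\to\R$ be measurable with $F(s,t+rs)\equiv F(s,t)$ for every $r\in\R$. Then
$F\equiv Cf_{-1}+\alpha(s)$ for some $C\in\R$ and some measurable function $\alpha$.
\end{lemma}

\begin{proof}
Put $\Delta_rF(s,t)=F(s,t+rs)-F(s,t)$. Suppose that, for some $0\le m\le p$ and every $r$,
\[
  \Delta_rF(s,t)=\sum_{j=0}^m\gamma_j(r)\,s^{p-j}t^j\quad\text{almost everywhere.}
\]
This is so for $m=p$. The function $\gamma_m$ is measurable, being the integral of $\Delta_rF$ over
$[0,1]^2$ against a fixed polynomial. It is additive, because
$\Delta_{r+r'}F(s,t)=\Delta_rF(s,t+r's)+\Delta_{r'}F(s,t)$. So $\gamma_m$ is linear, and subtracting
$\gamma_m(1)s^{p-m-1}t^{m+1}/(m+1)$ from $F$ lowers $m$ by one. The subtracted function is a multiple of
$f_{-1}$ if $m=p$, and lies in $\Sym^p(\R^2)$ otherwise.

After $p+1$ steps, $\Delta_rF=0$ almost everywhere for every $r$. By Fubini's theorem,
$F(s,t)=F(s,t')$ for almost all $(s,t,t')$. Take $\alpha(s)=F(s,t')$ for a suitable $t'$.
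\end{proof}

\subsubsection{Dilations}

Let $\cL$ be the span of $L_1,\dots,L_{p+1}$. For $\lambda\ne0$ put $\mu_\lambda(P)=\mu(\lambda P)$ and
$f^\lambda(s,t)=f(\lambda s,t/\lambda)$. Then $E_f(\lambda v,\lambda w)=E_{f^\lambda}(v,w)$. Since
multiplication by $\lambda$ preserves the orientation of the plane, $Z_f(\lambda P,z)=Z_{f^\lambda}(P,z)$.

\begin{lemma}\label{le:dilation}
If $\mu\in\TVal p2$ is tilt-free, then $\mu_\lambda-\mu\in\cL$ for every $\lambda<0$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:split} to both arguments of $N(I,J)$. This expresses $N$ as a sum of four measurable
functions, of $(d,b)$, $(c,b)$, $(d,a)$ and $(c,a)$. The four arguments of $f$ in \eqref{eq:Zf} range over
the four open quadrants, so $N$ equals the right hand side of \eqref{eq:Zf} for some measurable $f$.
By Theorem \ref{th:reduction}, $\mu=Z_f$ generically.

Fix $\lambda<0$ and put $D(v,w)=E_f(\lambda v,w)-E_f(v,w)$. A double pyramid $P$ with base
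$[\lambda e_1,e_1]$, lower apex $u$ and upper apex $w$ has
\[
  Z_f(P,\cdot)=E_f(e_1,w)+E_f(w,\lambda e_1)+E_f(\lambda e_1,u)+E_f(u,e_1)=D(e_1,u)-D(e_1,w).
\]
Hence $D(e_1,u)\equiv D(e_1,w)$. Any two points on one side of $H$ form double pyramids with a common
point on the other side. Therefore $D(e_1,w)\equiv D(e_1,e_2)$ for all $w\notin H$. As
$D(e_1,e_2+re_1)(s,t)=D(e_1,e_2)(s,t+rs)$, Lemma \ref{le:difference} yields
\[
  D(e_1,w)\equiv g:=Cf_{-1}+\alpha(s)\qquad\text{for all }w\notin H.
\]
If $\det(v,\tau)=1$, then covariance under the matrix with columns $v,\tau$ turns this into
$D(v,w)(z)\equiv g(v\cdot z,\tau\cdot z)$ for all $w\notin\R v$. Taking $\tau=\tau(v,w)$, we conclude that
\[
  E_{f^\lambda}(v,w)-E_f(v,w)=D(v,\lambda w)-D(w,v)
  \equiv g(v\cdot z,\tau\cdot z)-g(w\cdot z,\tau\cdot z)=-E_g(v,w).
\]
So $F=f^\lambda-f+g$ satisfies $E_F(v,w)\equiv0$. For $v=e_1$ and $w=e_1+re_2$ this reads
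$F(s+rt,t)\equiv F(s,t)$. By Lemma \ref{le:difference} with the variables exchanged,
$F\equiv C'f_{p+1}+\beta(t)$.

Thus $f^\lambda-f$ is almost everywhere the sum of $\beta(t)-\alpha(s)$ and a linear combination of
$f_{-1},\dots,f_{p+1}$. The functions $\alpha$ and $\beta$ contribute nothing to $Z_{f^\lambda-f}$. Null sets
are harmless, because the maps $z\mapsto(v\cdot z,\tau\cdot z)$ are invertible and polynomials which
agree almost everywhere are equal. By Lemma \ref{le:examples}, $\mu_\lambda-\mu\in\cL+\R R$. Since
$\mu_\lambda$, $\mu$ and the $L_j$ are tilt-free and $R$ is not, the coefficient of $R$ is zero.
\end{proof}

\subsubsection{The classification}

\begin{proof}[Proof of Theorem \ref{th:2}]
Let $\mu\in\TVal p2$. By \eqref{eq:scaling}, $k_\mu$ is homogeneous of degree $-p-2$ and
$k_\mu(-I)=(-1)^{p+1}k_\mu(I)$. By Lemma \ref{le:one} such valuations form a one-dimensional space, and
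$k_R$ spans it. After subtracting a multiple of $R$ we may assume that $\mu$ is tilt-free. We have to
prove that $\mu\in\cL$ if $p\ge1$, and that $\mu\in\cL+\R\chi$ if $p=0$.

Covariance under $-\mathrm{Id}$ gives $\mu_{-1}=(-1)^p\mu$. If $p$ is odd, then Lemma \ref{le:dilation}
says that $-2\mu\in\cL$, and we are done.

Let $p=2m$. Then $\mu_\lambda=\mu_{-\lambda}$, so $\mu_\lambda-\mu\in\cL$ for all $\lambda>0$. Recall that
$L_j$ has degree $2(j-m)$. Subtracting a combination of the $L_j$ with $j\ne m$ from $\mu$, we can
therefore arrange that $\mu_2-\mu\in\R L_m$. Then
\[
  (\mu_\lambda-\mu)_2-(\mu_\lambda-\mu)=(\mu_2-\mu)_\lambda-(\mu_2-\mu)=0,
\]
which forces $\mu_\lambda-\mu\in\R L_m$ for all $\lambda>0$. It follows that $\mu_\lambda-\mu$ is an additive
function of $\ln\lambda$. It is also measurable, so
\[
  \mu_\lambda-\mu=2C\ln\lambda\,L_m
\]
for some $C$; we take $C=0$ if $m=0$. The function $\ell(s,t)=C(st)^m\ln|s/t|$, extended by zero to the
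axes, is homogeneous of degree $p$ and satisfies $\ell^\lambda-\ell=2C\ln\lambda\,f_m$. By
Lemma \ref{le:examples}, \eqref{eq:Zf} and \eqref{eq:scaling}, the function
$\tilde N(I,J)=N(I,J)-Z_\ell([I,J],e_2)$ satisfies
\[
  \tilde N(\lambda I,\lambda J)=\tilde N(I,J),\qquad
  \tilde N(\lambda^{-1}I,\lambda J)=\lambda^{2m}\tilde N(I,J),\qquad\lambda>0.
\]
So it is homogeneous of degree $-m$ in $I$ and of degree $m$ in $J$. We apply Lemma \ref{le:one} first
in $I$ and then to the coefficients, which are measurable valuations in $J$.

If $m=0$, we obtain $N=C_0+C_1X+C_2Y+C_3XY$ with $X=\ln(b/a)$ and $Y=\ln(d/c)$. The rotation $\rho$
preserves $\mu[I,J]$ and replaces $(X,Y)$ by $(-Y,X)$. Hence $N=C_0$, and $\mu=C_0\chi$ by
Theorem \ref{th:reduction}.

If $m\ge1$, then $\tilde N$ is a combination of $(d/b)^m$, $(c/b)^m$, $(d/a)^m$ and $(c/a)^m$. By
\eqref{eq:Zf} and Theorem \ref{th:reduction}, generically $\mu=Z_f$ with
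\[
  f(s,t)=(st)^m\bigl(\gamma(s,t)+C\ln|s/t|\bigr),
\]
where $\gamma$ is constant on each open quadrant. Since $\mu(P,z)$ is even in $z$, we may replace $f$ by
its even part. Then $\gamma(s,t)=\gamma_{\sgn(st)}$ with two constants $\gamma_\pm$.

Let $w$ be a vertex of a triangle $T\in\cP_o^2$, and let $\tau,\tau',\theta$ be as in \eqref{eq:turn}.
Define $z(s)$ by $w\cdot z(s)=s$ and $\tau\cdot z(s)=1$, so that $\tau'\cdot z(s)=1-\theta s$. For small
$s\ne0$ we have $Z_f(T,z(s))=\mu(T,z(s))$, which is a polynomial in $s$. No edge and no other vertex of
$T$ is parallel to $w$. Hence the four terms of $Z_f(T,z(s))$ which belong to the other two vertices are
analytic at $s=0$. The remaining two are
\[
  f(s,1)-f(s,1-\theta s)
  =s^m\bigl(1-(1-\theta s)^m\bigr)\bigl(\gamma_{\sgn s}+C\ln|s|\bigr)+Cs^m(1-\theta s)^m\ln(1-\theta s).
\]
As $m\theta\ne0$, it follows that $s^{m+1}(\gamma_{\sgn s}+C\ln|s|)$ extends analytically across $s=0$.
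This requires $C=0$ and $\gamma_+=\gamma_-$. Thus $f=\gamma_+f_m$ off the axes, and $\mu=\gamma_+L_m$.
\end{proof}

\subsection{The $n$-dimensional case}

\begin{proof}[Proof of Theorem \ref{th:n}]
We use induction on $n$, with Theorem \ref{th:2} as the starting point. Let $n\ge3$ and $\mu\in\TVal pn$.

By Lemma \ref{le:tilt}, the map $B\mapsto k_\mu(B^*)$ belongs to $\TVal1{n-1}$ and is homogeneous of degree
$n+(n-1)p$. This space is spanned by the moment vector $M^{1,0}$, of degree $n$, together with one map
of degree $-3$ if $n=3$. Hence $k_\mu=0$ if $p\ge1$. If $p=0$, then \eqref{eq:k} shows that $k_\mu$ is a
multiple of $k_{V\pol}$, and we subtract that multiple of $V\pol$ from $\mu$. So we may assume that $\mu$
is tilt-free.

For fixed $J$ we have $N(\cdot,J)\in\TVal0{n-1}$, and therefore
\[
  N(B,J)=\alpha(J)+\beta(J)V(B)+\gamma(J)V(B^*).
\]
The coefficients are fixed linear combinations of the values of $N(\cdot,J)$ at three dilates of one
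polytope, so they are measurable valuations in $J$. By \eqref{eq:scaling}, for all $\lambda\ne0$,
\[
  \alpha(\lambda J)=\lambda^p\alpha(J),\qquad
  \beta(\lambda J)=\lambda^p|\lambda|\,\beta(J),\qquad
  \gamma(\lambda J)=\lambda^p|\lambda|^{-1}\gamma(J).
\]
Lemma \ref{le:one} determines each of them up to a factor, and the three resulting terms are exactly
those in \eqref{eq:values}, provided that we choose $\zeta(0)=0$ and, for $t\ne0$,
\[
  \zeta(t)=\begin{cases}t^p&\text{if }p\ne1,\\ t\ln|t|&\text{if }p=1.\end{cases}
\]
By Theorem \ref{th:reduction} there are constants such that, generically,
\begin{equation}\label{eq:three}
  \mu=C_0A+C_1M^{p,0}+C_2W_\zeta.
\end{equation}
If $p=0$, then $A=2\chi$, $M^{0,0}=nV$ and generically $W_\zeta=nV\pol$, which settles this case.

Let $p\ge1$. All terms in \eqref{eq:three} are continuous in $z$, so the identity holds for all $z$. Take
a simplex $T=[v_0,\dots,v_n]\in\cP_o^n$. Any two of its vertices are linearly independent.

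If $p=1$, choose $z_0$ orthogonal to $v_0$ and to no other vertex. Near $r=0$, the function
$W_\zeta(T,z_0+rv_0)$ is a non-zero multiple of $r\ln|r|$ plus a smooth function. The other terms in
\eqref{eq:three} are Lipschitz in $z$, so $C_2=0$. If $p\ge2$, then $W_\zeta=M^{0,p}\pol$.

In either case $C_0A(T,\cdot)$ is a polynomial. For $i\ne j$ we have $A(T,z)=(v_i\cdot z)^p+(v_j\cdot z)^p$ on
the non-empty open set of those $z$ for which $v_i$ is the only maximizer and $v_j$ the only minimizer of
$x\cdot z$ on $T$. If $C_0\ne0$, then the pairs $(0,2)$ and $(1,2)$ would give $(v_0\cdot z)^p=(v_1\cdot z)^p$
for all $z$, contradicting linear independence. So $C_0=0$, and \eqref{eq:three} is the required
representation.
\end{proof}

\end{document}
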